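\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathfrak H}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
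\DeclareMathOperator{\res}{res}

\begin{document}

\title{Higher Chow cycles and the top cohomology of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about Hodge classes on open varieties, and about the higher Chow
cycles which should represent them. For a smooth quasi-projective complex variety
$U$ there is a cycle map
\[
cl^{p,n}:\ CH^p(U,n)\to
\Hdg^pH^{2p-n}(U):=\Hom_{MHS}\bigl(\QQ(-p),H^{2p-n}(U,\QQ)\bigr),
\]
where the higher Chow groups have rational coefficients. Beilinson \cite{Be1}
conjectured that it is surjective. Jannsen \cite{Ja} found counterexamples over
$\CC$, but surjectivity is expected when $U$ is defined over a number field.
For $n=0$ this is the Hodge conjecture. For $n>0$ it is closely tied to the
injectivity of the Abel-Jacobi map on the cycles supported on the boundary of a
compactification of $U$; see \cite{dJL}. The model case is an open modular curve.
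By the theorem of Manin and Drinfeld the mixed Hodge structure on its first
cohomology splits, and the Hodge classes are the classes of modular units.

We extend this picture to the top cohomology of every Shimura variety. Let
$S=\Gamma\backslash D$ be a connected Shimura variety of dimension $d$, attached
to a semisimple group of $\QQ$-rank $r$. The cohomological dimension of $S$ is
\[\nu=2d-r.\]
In Theorem \ref{gysin} we find an open modular curve $Y$ and finitely many finite
morphisms $f_a:Y^r\to S$ for which the Gysin map
\[\textstyle\sum_a f_{a*}:\ \bigoplus_a H^r(Y^r,\ZZ)\to H^\nu(S,\ZZ)\]
is surjective. The reason is that $H^\nu(S,\ZZ)$ is generated by the orbits of
maximal split tori, and that each such orbit, suitably placed, is the product of
the imaginary axes in a holomorphic polydisc defined over $\QQ$. From this we
obtain the main result, Theorem \ref{main}: {\it the mixed Hodge structure
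$H^\nu(S,\QQ)$ is a direct sum of pure ones, and the map
\[cl^{p,2p-\nu}:\ CH^p(S,2p-\nu)\to \Hdg^pH^\nu(S)\]
is surjective for every $p$.} No moduli interpretation of $S$ is used. For the
Siegel variety of genus $g$ we have $r=g$ and $\nu=g^2$. The theorem applies
equally to the exceptional groups, for example to the form of $E_7$ with $d=27$,
$r=3$ and $\nu=51$.

In \S 4 we also show that for $r\geq 1$ the rank of $cl^{d,r}$ tends to infinity
with the level. Thus every non-compact Shimura variety of sufficiently deep level
carries higher Chow cycles with non-zero cohomology class. We deduce a
Manin-Drinfeld theorem for higher Chow cycles on the boundary, and we extend
Beilinson's theorem on Eisenstein symbols to the top degree cohomology of $S$ with
coefficients in a Kuga family. The results are confined to the degree $\nu$, and
we do not prove Beilinson's conjecture in lower degrees. For instance, we do not
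know how to construct the elements of $CH^3(S,3)$ which should correspond to
Eisenstein series of weight three on a Siegel threefold.

The starting point of this paper was Kimura's description \cite{Ki} of the classes
and the Abel-Jacobi images of higher Chow cycles on open varieties by
semi-algebraic chains, which follows \cite{KLM}. Here we go in the opposite
direction, from chains to cycles. The chains are the modular symbols of
Ash-Rudolph \cite{AR} and Ash-Borel \cite{AB}, and their relation to the top
cohomology rests on Borel-Serre \cite{BS}. Earlier cases of Beilinson's conjecture
are in \cite{AK} and \cite{AS}. Motivic classes with non-zero residues were
obtained from polylogarithms by Blotti\`ere \cite{Blo} and Kings \cite{Kin} for
Hilbert modular varieties, and by Lemma \cite{Le2} for Siegel varieties. Pushing
forward modular units and Eisenstein symbols from special subvarieties is a
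standard device, going back to Beilinson; see \cite{Le1}, \cite{PS} and \cite{CLR},
where the aim is to compute regulators. Our point is that in the degree $\nu$ this
device, combined with divisors on products of modular curves, gives all the Hodge
classes.

\section{Products of modular curves in a Shimura variety}

\begin{notation}\label{setting}
Let $G$ be a connected, simply connected semisimple group over $\QQ$ with Lie
algebra $\g$ and of $\QQ$-rank $r$. We suppose that the symmetric space $D$ of
$G(\RR)$ is given a $G(\RR)$-invariant complex structure, of complex dimension
$d$. Let $\Gamma\subset G(\QQ)$ be a torsion free congruence subgroup. We put
$S=\Gamma\backslash D$ and $\nu=2d-r$.

The upper half plane is denoted by $\HH$. For $N\geq 3$ we put
$Y(N)=\Gamma(N)\backslash\HH$, and $X(N)$ is its smooth compactification.
\end{notation}

By \cite{BB}, $S$ is a smooth Zariski open subset of a projective variety $S^*$.
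If $r=0$ then $S$ is compact, and the assertions about $H^\nu(S)$ below only
express that it is generated by the class of a point. {\it We assume from now on
that $r\geq 1$.}

We recall the polydisc theorem of Harish-Chandra, together with the description
of the real and the rational roots.

\begin{theorem}[\cite{AMRT}, Ch.~III, \S 2; \cite{BB}, \S 2.9]\label{structure}
Let $A$ be a maximal $\QQ$-split torus of $G$. There exist mutually commuting
$\mathfrak{sl}_2$-triples $(E_i,H_i,F_i)$ $(1\leq i\leq t)$ in $\g_\RR$ and a
holomorphic map $\iota_0:\HH^t\to D$ with the following properties.
\begin{enumerate}
\item The map $\iota_0$ is equivariant for the homomorphism
$\SL_2(\RR)^t\to G(\RR)$ given by the triples. The Cartan involution at the point
$\iota_0(\sqrt{-1},\dots,\sqrt{-1})$ sends each $H_i$ to $-H_i$.
\item The $H_i$ form a basis of the Lie algebra of a maximal $\RR$-split torus.
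If $\gamma_i$ is defined by $\gamma_i(H_j)=2\delta_{ij}$, then each root of this
torus is of the form $\pm\gamma_i$, $\frac12(\pm\gamma_i\pm\gamma_j)$ or
$\pm\frac12\gamma_i$.
\item There are disjoint non-empty subsets $I_1,\dots,I_r$ of $\{1,\dots,t\}$ such
that the elements $h_k=\sum_{i\in I_k}H_i$ form a basis of $\Lie A(\RR)$.
\end{enumerate}
\end{theorem}

In the references (3) is given for a $\QQ$-simple group. The general case is
obtained by taking products.

\begin{definition}
Let $A$ be a maximal $\QQ$-split torus of $G$. A {\rm flat of $A$} is an orbit
$A(\RR)^\circ x\subset D$, where $x$ is a point whose Cartan involution $\theta_x$
acts on $\Lie A(\RR)$ by $-1$.
\end{definition}

A flat is homeomorphic to $\RR^r$, and all of its points satisfy the condition on
$x$. A torus has many flats in general. The next proposition uses this freedom.

\begin{proposition}\label{polydisc}
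Let $A$ be a maximal $\QQ$-split torus of $G$. There exist a homomorphism
$\phi:\SL_2^r\to G$ over $\QQ$ with finite kernel and a $\phi$-equivariant
holomorphic map $\iota:\HH^r\to D$ such that
\begin{enumerate}
\item $\phi$ maps the diagonal torus onto $A$;
\item $\iota$ maps $(\sqrt{-1}\,\RR_{>0})^r$ homeomorphically onto a flat of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
With the notation of Theorem \ref{structure}, put $e_k=\sum_{i\in I_k}E_i$ and
$e_k^-=\sum_{i\in I_k}F_i$. The $(e_k,h_k,e_k^-)$ are mutually commuting
$\mathfrak{sl}_2$-triples. Let $\HH^r\to\HH^t$ be the map which repeats the $k$-th
coordinate at the places in $I_k$, and puts $\sqrt{-1}$ at the remaining places.
Its composite $\iota_1$ with $\iota_0$ is holomorphic and equivariant for these
triples. So we have all the required properties except rationality.

The roots of $A$ span the rational character group of $A$, and they take integral
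values on the $h_k$. Hence $h_k\in\g$, and the subspaces
\[\g_k=\{u\in\g\mid [h_l,u]=2\delta_{kl}u\ \text{ for all } l\}\]
are defined over $\QQ$. We have $e_k\in\g_{k,\RR}$. Let $C$ be the centralizer of
$A$. We claim that the $C(\RR)$-orbit of $(e_1,\dots,e_r)$ is open in
$\bigoplus_k\g_{k,\RR}$.

By Theorem \ref{structure} (2), each weight $\alpha$ of $A$ on $\g$ satisfies
$\sum_k|\alpha(h_k)|\leq 2$. It follows that $[e_l,u]=0$ for $u\in\g_{k,\RR}$ and
for all $k,l$. The element $[e_k^-,u]$ has weight zero, so it lies in
$\Lie C(\RR)$, and
\[[e_l,[e_k^-,u]]=\delta_{kl}[h_k,u]+[e_k^-,[e_l,u]]=2\delta_{kl}u.\]
Thus the differential of the orbit map is surjective, and the claim follows.

Since rational points are dense in $\bigoplus_k\g_{k,\RR}$, there is an element
$c\in C(\RR)$ such that all the $\operatorname{Ad}(c)e_k$ are rational. It fixes
the $h_k$. The third member of an $\mathfrak{sl}_2$-triple $(e,h,e^-)$ is the
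unique solution of the linear equations $[e,e^-]=h$ and $[h,e^-]=-2e^-$. So the
$\operatorname{Ad}(c)e_k^-$ are rational too. We obtain an injective homomorphism
$\mathfrak{sl}_2^r\to\g$ over $\QQ$. It integrates to a homomorphism $\phi$,
because $\SL_2^r$ is simply connected. Put $\iota=c\cdot\iota_1$. Since $c$ acts
holomorphically on $D$ and centralizes $A$, the pair $(\phi,\iota)$ is as required.
\end{proof}

Let $(\phi,\iota)$ be as in Proposition \ref{polydisc}. The map $\phi$ is
continuous on finite adelic points and $\Gamma$ is a congruence subgroup. Hence
$\phi(\Gamma(N)^r)\subset\Gamma$ for every sufficiently divisible $N$, and $\iota$
induces a holomorphic map
\begin{equation}\label{special}
f:\ Y(N)^r\to S.
\end{equation}

\begin{proposition}\label{finite}
The map $f$ is a finite morphism of algebraic varieties.
\end{proposition}

\begin{proof}
By the extension theorem of Borel \cite{Bo}, a holomorphic map from a product of
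discs and punctured discs to $S$ extends to a holomorphic map from the polydisc to
$S^*$. So $f$ extends to $\bar f:X(N)^r\to S^*$, which is algebraic by Chow's
theorem.

Let $y\in X(N)^r$ be a point whose $k$-th coordinate is a cusp. If $\bar f(y)$
were in $S$, a small loop near $y$ around this cusp would be mapped to a
contractible loop in $S$. But its class in $\Gamma$ is conjugate to the image under
$\phi$ of a non-trivial unipotent element, and $\phi$ has finite kernel. Therefore
$\bar f^{-1}(S)=Y(N)^r$, and $f$ is proper. It is finite since $Y(N)^r$ is affine.
\end{proof}

\section{The top cohomology}

In this section we show that the Gysin maps of the morphisms (\ref{special}) cover
the cohomology of $S$ in the degree $\nu$. Parabolic subgroups are understood to
be defined over $\QQ$ and different from $G$. Let $T$ be the simplicial complex
whose simplexes are the chains $Q_0\subsetneq\dots\subsetneq Q_k$ of parabolic
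subgroups. It is the barycentric subdivision of the Tits building. For a maximal
$\QQ$-split torus $A$, the parabolic subgroups containing $A$ span a sphere
$T_A\subset T$ of dimension $r-1$, the apartment of $A$. By the Solomon-Tits
theorem (see \cite{Br}, Ch.~IV) the reduced homology of $T$ is concentrated in the
degree $r-1$, and the Steinberg module
\[\St=\widetilde H_{r-1}(T,\ZZ)\]
is generated by the fundamental classes of the apartments.

\begin{theorem}[\cite{BS}, \S\S 3--9]\label{corners}
The space $D$ is the interior of a contractible manifold with corners $\ov D$, on
which $G(\QQ)$ acts, with the following properties.
\begin{enumerate}
\item $\Gamma$ acts freely and properly on $\ov D$, and
$\ov S=\Gamma\backslash\ov D$ is compact.
\item The boundary $\partial\ov D$ is the disjoint union of faces $e(Q)$ indexed
by the parabolic subgroups, and $g\,e(Q)=e(gQg^{-1})$. The closure of $e(Q)$ is
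$\bigcup_{Q'\subset Q}e(Q')$, and it is contractible.
\item Let $P$ be a minimal parabolic subgroup with the set of simple roots
$\Delta$. The geodesic action of $A_P=(0,\infty)^\Delta$ on a point $x\in D$
extends to a continuous map $(0,\infty]^\Delta\to\ov D$. It sends the points whose
infinite coordinates form the set $J\neq\emptyset$ into $e(P_J)$. Here
$P_J\supset P$ is the parabolic subgroup whose Levi factor has the simple roots
$\Delta-J$.
\end{enumerate}
\end{theorem}

In (3), $A_P$ is the identity component of the real points of the split center of
the Levi quotient of $P$. It acts on $x$ through its lift to the $\theta_x$-stable
Levi subgroup of $P(\RR)$.

We say that a continuous map from a subcomplex of $T$ to $\partial\ov D$ is
{\it carried} if it sends each simplex $Q_0\subsetneq\dots\subsetneq Q_k$ into
$\ov{e(Q_k)}$. The closed faces are contractible, so a carried map extends to a
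carried map on $T$, and two carried maps on $T$ are homotopic. Such a map is an
isomorphism on homology. Indeed, $T$ is covered by the cones $T_{\leq Q}$ spanned
by the parabolic subgroups contained in $Q$, and $\partial\ov D$ is covered by the
subpolyhedra $\ov{e(Q)}$. The map respects these coverings, and corresponding
finite intersections are both empty or both contractible. So the Mayer-Vietoris
spectral sequences agree. We obtain a $G(\QQ)$-equivariant isomorphism
\begin{equation}\label{st}
\St\simeq\widetilde H_{r-1}(\partial\ov D,\ZZ)\simeq H_r(\ov D,\partial\ov D;\ZZ),
\end{equation}
and the other homology groups of the pair $(\ov D,\partial\ov D)$ vanish.

The next lemma is the usual description of modular symbols, cf.~\cite{AR} and
\cite{AB}. We give a proof because we need it for every flat.

\begin{lemma}\label{flat}
Let $F$ be a flat of a maximal $\QQ$-split torus $A$. Then $F$ is the interior of
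a closed ball $\ov F$ such that the inclusion $F\to D$ extends to a map
$(\ov F,\partial\ov F)\to(\ov D,\partial\ov D)$. Under {\rm(\ref{st})} the class
of this map is a fundamental class of $T_A$.
\end{lemma}

\begin{proof}
Write $F=A(\RR)^\circ x$, and let $P$ be a minimal parabolic subgroup containing
$A$. The centralizer of $A$ is a Levi subgroup of $P$, and it is stable under
$\theta_x$. So the geodesic action of $A_P$ on $x$ is the action of
$A(\RR)^\circ$. By Theorem \ref{corners} (3), the closed Weyl chamber
$[1,\infty)^\Delta$ of $P$ in $F$ extends to a cube $[1,\infty]^\Delta\to\ov D$.

On a common wall of two adjacent chambers the two systems of coordinates agree,
since they differ by the reflection in that wall. By continuity the two cubes
agree on the corresponding face. Let $\ov F$ be the union of the cubes glued along
these faces. We identify $[1,\infty]$ with $[0,1]$ and give each cube its standard
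triangulation, in which the vertices are the subsets $J\subset\Delta$ and the
simplexes are the chains of subsets. The vertex $J\neq\emptyset$ is labeled by
$P_J$. This identifies $\ov F$ with the cone over $T_A$ with the vertex $x$, and
$\ov F-F$ with $T_A$.

On the simplex $J_0\supsetneq\dots\supsetneq J_k\neq\emptyset$ all the coordinates
in $J_k$ are infinite. So this simplex is sent into $\ov{e(P_{J_k})}$. Thus the
map $T_A=\partial\ov F\to\partial\ov D$ is carried, and the assertion follows from
the definition of (\ref{st}).
\end{proof}

\begin{theorem}\label{gysin}
Let $M$ be a local system on $S$ of finitely generated abelian groups, or of
finite dimensional $\QQ$-vector spaces. Then $H^j(S,M)=0$ for $j>\nu$. There exist
$N\geq 3$ and finitely many morphisms $f_a:Y(N)^r\to S$ of the form
{\rm(\ref{special})} such that the Gysin map
\[\textstyle\sum_a f_{a*}:\ \bigoplus_a H^r(Y(N)^r,f_a^*M)\to H^\nu(S,M)\]
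is surjective.
\end{theorem}

\begin{proof}
We regard $M$ as a $\Gamma$-module. By Poincar\'e duality,
\[H^{2d-j}(S,M)\simeq H_j^{BM}(S,M)\simeq H_j(\ov S,\partial\ov S;M)
=H_j\bigl(C_*(\ov D,\partial\ov D)\otimes_\Gamma M\bigr).\]
The singular chain complex $C_*(\ov D,\partial\ov D)$ consists of free
$\ZZ[\Gamma]$-modules, and its only homology is $\St$ in the degree $r$. So these
groups vanish for $j<r$, and
\begin{equation}\label{coinv}
H^\nu(S,M)\simeq H_r^{BM}(S,M)\simeq\St\otimes_\Gamma M.
\end{equation}
This group is finitely generated, over $\ZZ$ or $\QQ$, because $\ov S$ is compact.
Hence it is generated by finitely many elements $[T_{A_a}]\otimes m_a$.

For each $a$ apply Proposition \ref{polydisc} to $A_a$, and let $F_a$ be the
resulting flat. Choose one $N$ which works for all $a$, and let $f_a$ be the
morphisms (\ref{special}). By Lemma \ref{flat}, the element $[T_{A_a}]\otimes m_a$
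is, up to sign, the Borel-Moore class of the proper map $F_a\to S$ with the
coefficient $m_a$. This map is the composite of the proper maps
\[(\sqrt{-1}\,\RR_{>0})^r\to Y(N)^r\xrightarrow{f_a}S.\]
So its class comes from $H_r^{BM}(Y(N)^r,f_a^*M)\simeq H^r(Y(N)^r,f_a^*M)$.
\end{proof}

\section{The cycle map for higher Chow cycles}

From now on the coefficients are $\QQ$. For the higher Chow groups and the cycle
maps we refer to \cite{Bl1}, \cite{Bl2} and \cite{Ja}, \S 8. We use the
compatibility of the cycle maps with products, pull-backs, proper push-forwards
and localization sequences.

\begin{definition}
A mixed Hodge structure is {\rm split} if it is a direct sum of polarizable pure
Hodge structures.
\end{definition}

A split mixed Hodge structure is a semisimple object. So each of its quotients is
split, and the quotient map has a section.

Fix $N\geq3$, and put $Y=Y(N)$ and $V=H^1(X(N))$. By the Manin-Drinfeld theorem
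\cite{Dr}, each divisor of degree zero supported on the cusps is the divisor of an
element of $\mathcal O(Y)^\times\otimes\QQ=CH^1(Y,1)$. Hence there is a
decomposition of mixed Hodge structures
\begin{equation}\label{MD}
H^1(Y)=V\oplus W,
\end{equation}
where $W$ is a sum of copies of $\QQ(-1)$ spanned by the classes of units.

The following lemma is known, by the methods of Ribet \cite{Ri1} and Hazama
\cite{Ha}. We include the argument.

\begin{lemma}\label{pairs}
The Hodge classes in $V^{\otimes 2m}$ are spanned by the products of $m$ Hodge
classes of $V\otimes V$, with the factors permuted in all possible ways.
\end{lemma}

\begin{proof}
The curve $X(N)$ is dominated by $X_1(N^2)$, so we may replace $V$ by
$H^1(X_1(N^2))$. The Jacobian of this curve is isogenous to a product of abelian
varieties $B$ over $\QQ$ attached to newforms. Each $B$ has an action of a number
field $K$ such that $H^{1,0}(B)$ is free of rank one over $K\otimes\CC$. If $B_\CC$
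is of CM type, then it is isogenous to a power of an elliptic curve (\cite{Sh},
\S 1; see also \cite{Ri2}, \S 5).

Let $H$ be the Hodge group of $V$, and let $\mathfrak h$ be its complex Lie
algebra. The group $H$ is connected and reductive. The space $V_\CC$ is the direct
sum of the two dimensional eigenspaces $V_\sigma$ of the fields $K$. The Hodge
structure $\bigwedge_K^2H^1(B)$ is of type $(1,1)$, so $\mathfrak h$ maps to
$\mathfrak{sl}(V_\sigma)$. The image is either $\mathfrak{sl}(V_\sigma)$ or
abelian.

In the first case $V_\sigma$ is the standard representation of a simple factor
$\mathfrak{sl}_2$ of $\mathfrak h$. In the second case the image is abelian for
every embedding of $K$, because $H$ is defined over $\QQ$. Then $B_\CC$ is of CM
type, and $V_\sigma=\chi_E\oplus\chi_E^{-1}$, where $\chi_E$ is the character of
$H$ on $H^{1,0}(E)$ for a CM elliptic curve $E$. The Hodge group of a product of
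pairwise non-isogenous elliptic curves is the product of their Hodge groups
\cite{Im}. So the $\chi_E$ of the different isogeny classes are independent.

Thus $\mathfrak h$ is a product of copies of $\mathfrak{sl}_2$ and of $\CC$. Each
$V_\sigma$ is a representation of one factor: the standard one for
$\mathfrak{sl}_2$, and the one with the weights $\pm1$ for $\CC$. In both cases
the invariants in the tensor powers are spanned by the products of invariants of
degree two.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be as in Notation {\rm\ref{setting}}.
\begin{enumerate}
\item The mixed Hodge structure $H^\nu(S)$ is split, with the weights $2d-i$ for
$0\leq i\leq r$. For a suitable $N$, its summand of weight $2d-i$ is a direct
summand of a sum of copies of $H^1(X(N))^{\otimes i}(i-d)$.
\item For every $p$ with $2p\geq\nu$ the map
\[cl^{p,2p-\nu}:\ CH^p(S,2p-\nu)\to\Hdg^pH^\nu(S)\]
is surjective. For $2p<\nu$ the target is zero.
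\end{enumerate}
\end{theorem}

\begin{proof}
Take $N$ and $f_a$ as in Theorem \ref{gysin}, for $M=\QQ$. The $f_a$ are proper
morphisms by Proposition \ref{finite}. Hence the Gysin map is a surjective morphism
of mixed Hodge structures
\begin{equation}\label{surj}
\bigoplus_aH^r(Y^r)(r-d)\to H^\nu(S).
\end{equation}
Since $H^2(Y)=0$, the K\"unneth formula and (\ref{MD}) give
$H^r(Y^r)=(V\oplus W)^{\otimes r}$. So the source of (\ref{surj}) is a direct sum
of copies of $V^{\otimes i}\otimes W^{\otimes(r-i)}(r-d)$, each of which is a sum
of copies of $V^{\otimes i}(i-d)$. This proves (1).

It also shows that (\ref{surj}) has a section. Therefore each Hodge class of
$H^\nu(S)$ lifts to a Hodge class of the source. The source has no Hodge class of
type $(p,p)$ unless $p=d-m$ with $0\leq 2m\leq r$. In that case put $n=r-2m$, so
that $n=2p-\nu$. Up to a permutation of the factors of $Y^r$, we have to consider
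the Hodge classes of $V^{\otimes 2m}\otimes W^{\otimes n}$.

By the Lefschetz $(1,1)$-theorem, a Hodge class of $V\otimes V\subset H^2(X(N)^2)$
is the class of a divisor. By Lemma \ref{pairs}, the Hodge classes in question are
therefore linear combinations of the classes of exterior products
\begin{equation}\label{cycle}
\zeta=D_1\times\dots\times D_m\times u_1\times\dots\times u_n\in CH^{r-m}(Y^r,n),
\end{equation}
with $D_i\in CH^1(Y^2)$ and $u_j\in CH^1(Y,1)$. The cycle $f_{a*}\zeta$ lies in
$CH^{d-m}(S,n)$, and its class is $f_{a*}cl(\zeta)$. This proves (2).
\end{proof}

\begin{remark}\rm
A connected component $S'$ of an arbitrary Shimura variety of neat level has a
finite \'etale covering $S\to S'$ with $S$ as in Notation \ref{setting}. The trace
$H^\nu(S)\to H^\nu(S')$ is surjective, so Theorem \ref{main} holds for $S'$.
\end{remark}

\subsection{The residues of the cycles}

The class of a non-constant unit $u$ is Poincar\'e dual to the semi-algebraic
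chain $u^{-1}(\RR_{<0})$, whose boundary in $X(N)$ is the divisor of $u$ up to
sign. So the class of (\ref{cycle}) is represented by the product of the $D_i$ with
such chains, as in \cite{KLM} and \cite{Ki}. We use the boundaries of the chains
to show that Theorem \ref{main} produces many non-zero classes.

Let $\cP$ be the set of minimal parabolic subgroups. They are the top dimensional
simplexes of the Tits building, which we orient by the types of their vertices.
This gives an equivariant inclusion $\St\subset\ZZ[\cP]$. By (\ref{coinv}) it
induces a map
\[\res:\ H^\nu(S)\to\QQ[\Gamma\backslash\cP].\]

\begin{proposition}\label{residue}
\begin{enumerate}
\item The maps $\res$ and $\res\circ\,cl^{d,r}$ have the same image.
\item For each integer $b$ there is a congruence subgroup $\Gamma_b$ such that
$cl^{d,r}$ has rank at least $b$ whenever $\Gamma\subset\Gamma_b$.
\end{enumerate}
\end{proposition}

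\begin{proof}
(1). Let $A$ be a maximal $\QQ$-split torus, and let $\phi$ and $f$ be as in
\S 2. It suffices to show that the image of $[T_A]$ in $\QQ[\Gamma\backslash\cP]$
is the residue of a cycle. We have $[T_A]=\sum_{P\supset A}\epsilon(P)[P]$, where
the signs $\epsilon(P)$ change under each reflection in the Weyl group.

Let $B_0\subset\SL_2^r$ be the group of upper triangular matrices, and let $\kappa$
be the partial sum over the $P$ which contain $\phi(B_0)$. Let $w_k$ be the Weyl
element of the $k$-th factor $\SL_2(\QQ)$. Then $\phi(w_k)$ acts on $A$ as a
reflection. Each $P\supset A$ contains exactly one of the two root groups of each
factor $\SL_2$. It follows that
\[[T_A]=\prod_{k=1}^r\bigl(1-\phi(w_k)\bigr)\,\kappa.\]
The element $\kappa$ is fixed by $\phi(B_0(\QQ))$. So, if
$\Sigma=\Gamma(N)\backslash\PP^1(\QQ)$ is the set of cusps, the rule
$g(\infty,\dots,\infty)\mapsto\phi(g)\kappa$ for $g\in\SL_2(\QQ)^r$ defines a
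linear map
\[\bar\kappa:\ \QQ[\Sigma]^{\otimes r}\to\QQ[\Gamma\backslash\cP].\]

Let $\delta:H_1^{BM}(Y)\to\QQ[\Sigma]$ be the boundary map. We claim that
\begin{equation}\label{resformula}
\res\circ f_*=\pm\,\bar\kappa\circ\delta^{\otimes r}
\qquad\text{on } H_1^{BM}(Y)^{\otimes r}.
\end{equation}
This space is spanned by the products of geodesics joining two cusps, that is, by
the translates $g(\sqrt{-1}\,\RR_{>0})^r$ with $g\in\SL_2(\QQ)^r$. By Lemma
\ref{flat} and the equivariance of (\ref{st}), both sides send this chain to the
image of $\phi(g)[T_A]$, up to a sign which does not depend on $g$. This proves
(\ref{resformula}).

Take $u\in CH^1(Y,1)$ with the divisor $(\infty)-(0)$. By (\ref{resformula}) the
residue of $f_*(u\times\dots\times u)\in CH^d(S,r)$ is the image of $\pm[T_A]$.

(2). The group $\St$ has infinite rank. Choose $b$ linearly independent elements
of it. They are supported on a finite subset $\cP_0$ of $\cP$. By (1) it is enough
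to see that $\cP_0\to\Gamma\backslash\cP$ is injective for small $\Gamma$. The set
$\cP$ consists of the rational points of a projective variety on which $G$ acts.
Fix a prime $\ell$. A sufficiently small open subgroup of $G(\QQ_\ell)$ does not
move a point of $\cP_0$ to a different one. Its intersection with a congruence
subgroup serves as $\Gamma_b$.
\end{proof}

\subsection{Cycles on the boundary}

Let $X$ be a smooth projective variety which contains $S$ as a dense open subset,
and let $i:Z=X-S\to X$ be the inclusion. We index the higher Chow groups of $Z$ by
dimension, so that an element of $CH_m(Z,n)$ has a class in $H_{2m+n}(Z)$, which
is a Hodge class of type $(-m,-m)$.

\begin{corollary}\label{boundary}
Let $z\in CH_m(Z,n)$ with $2m+n=r-1$. If $n=0$, suppose that $i_*z$ is homologous
to zero on $X$. Then there is an element $z'\in CH_m(Z,n)$ which is homologous to
zero on $Z$ and satisfies
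\[i_*z'=i_*z\quad\text{in } CH^{d-m}(X,n).\]
\end{corollary}

\begin{proof}
The class of $i_*z$ in $H_{r-1}(X)$ is zero. For $n>0$ this holds because
$H_{r-1}(X)$ is pure of weight $-2m-n$. So the class of $z$ is in the image of
$\partial:H_r^{BM}(S)\to H_{r-1}(Z)$. By Theorem \ref{main} (1) it is the image of
a Hodge class. By Theorem \ref{main} (2) this Hodge class comes from an element
$y\in CH^{d-m}(S,n+1)$. Put $z'=z-\partial y$. Its class in $H_{r-1}(Z)$ is zero,
and $i_*\partial y=0$ by the localization sequence.
\end{proof}

In particular, in these degrees the Abel-Jacobi image of a cycle on the boundary is
that of a cycle which bounds a chain inside the boundary. The corollary says more,
namely that the two cycles are equal in the higher Chow group of $X$. For a modular
curve $z'$ is zero, and we recover the Manin-Drinfeld theorem.

\subsection{The case of Kuga varieties}

Let $\pi:\cA\to S$ be an abelian scheme. We suppose that the monodromy
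representation of $\Gamma$ on $R^1\pi_*\QQ$ extends to an algebraic representation
of $G$ over $\QQ$. An example is a fiber power of the universal abelian scheme over
a Shimura variety of Hodge type. Multiplication by $2$ acts on $R^j\pi_*\QQ$ by
$2^j$. It gives a decomposition $R\pi_*\QQ=\bigoplus_jR^j\pi_*\QQ[-j]$, by which we
regard $H^\nu(S,R^j\pi_*\QQ)$ as a direct summand of the mixed Hodge structure
$H^{\nu+j}(\cA)$.

Let $\cE\to Y$ be the universal elliptic curve, $\cE^k$ its $k$-th fiber power, and
$\VV$ the local system of the first cohomology groups of the fibers of $\cE$. We
need the following theorem on Eisenstein symbols. For $k=0$ it is (\ref{MD}).

\begin{theorem}[\cite{Be2}, \S 3; see also \cite{SS}]\label{eis}
The direct summand $H^1(Y,\Sym^k\VV)$ of $H^{k+1}(\cE^k)$ is the direct sum of a
polarizable Hodge structure of weight $k+1$ and of a subspace spanned by classes of
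elements of $CH^{k+1}(\cE^k,k+1)$.
\end{theorem}

\begin{theorem}\label{kuga}
For every $j\geq0$ the mixed Hodge structure $H^\nu(S,R^j\pi_*\QQ)$ is split, with
weights at most $2(d+j)$. Its summand of weight $2(d+j)$ is spanned by classes of
elements of $CH^{d+j}(\cA,r+j)$.
\end{theorem}

\begin{proof}
Let $f:Y^r\to S$ be one of the morphisms given by Theorem \ref{gysin} for
$M=R^j\pi_*\QQ$, and let $\pi':\cA'\to Y^r$ be the pull-back of $\cA$. The Gysin map
of the finite morphism $\cA'\to\cA$ is the Gysin map of $f$ with coefficients in
$R\pi_*\QQ$. So it restricts to
\[f_*:\ H^r(Y^r,R^j\pi'_*\QQ)(r-d)\to H^\nu(S,R^j\pi_*\QQ).\]
By Theorem \ref{gysin}, it suffices to show that $H^r(Y^r,R^j\pi'_*\QQ)$ is split
with weights at most $2(r+j)$, and that its summand of weight $2(r+j)$ comes from
$CH^{r+j}(\cA',r+j)$.

The monodromy of $R^1\pi'_*\QQ$ extends to $\SL_2^r$. Hence
\[R^1\pi'_*\QQ=\bigoplus_{\mathbf k}\VV_{\mathbf k}\otimes M_{\mathbf k},\qquad
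\VV_{\mathbf k}=\Sym^{k_1}\VV\boxtimes\dots\boxtimes\Sym^{k_r}\VV,\]
with $M_{\mathbf k}=\Hom(\VV_{\mathbf k},R^1\pi'_*\QQ)$. By the theorem of the fixed
part (\cite{De}, \S 4.1) the $M_{\mathbf k}$ have Hodge structures for which this is
a decomposition of variations of Hodge structure. Put $|\mathbf k|=\sum_l k_l$. If
the type $(p,q)$ occurs in $M_{\mathbf k}$, then both $(p+|\mathbf k|,q)$ and
$(p,q+|\mathbf k|)$ belong to $\{(1,0),(0,1)\}$. So $|\mathbf k|\leq1$, and
$M_{\mathbf k}$ is of type $(0,0)$ when $|\mathbf k|=1$. An abelian scheme over a
smooth variety is determined up to isogeny by its rational variation of Hodge
structure (\cite{De}, \S 4.4). Thus we may assume that
\[\cA'=\cE^{n_1}\times\dots\times\cE^{n_r}\times B,\]
where $B$ is an abelian variety and the products are taken over $\CC$.

By the K\"unneth formula, $H^r(Y^r,R^j\pi'_*\QQ)$ is the direct sum of the terms
\[H^1\Bigl(Y,\bigwedge\nolimits^{j_1}\VV^{\oplus n_1}\Bigr)\otimes\dots\otimes
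H^1\Bigl(Y,\bigwedge\nolimits^{j_r}\VV^{\oplus n_r}\Bigr)\otimes H^b(B)\]
with $j_1+\dots+j_r+b=j$. The variation $\bigwedge^k\VV^{\oplus n}$ is a sum of
copies of $\Sym^{k-2m}\VV(-m)$ with $m\geq0$. Its part with $m=0$ is
$\Sym^k\VV\otimes\bigwedge^k\QQ^n$, which is the sum of the pull-backs of
$\Sym^k\VV$ by the coordinate projections $\cE^n\to\cE^k$. So by Theorem \ref{eis},
$H^1(Y,\bigwedge^k\VV^{\oplus n})$ is split with weights at most $2k+2$, and its
summand of weight $2k+2$ comes from $CH^{k+1}(\cE^n,k+1)$.

It follows that the displayed term is split, with weights at most $2(r+j)-b$. The
weight $2(r+j)$ occurs only for $b=0$. In that case the summand of this weight is
spanned by the classes of exterior products of elements of
$CH^{j_l+1}(\cE^{n_l},j_l+1)$, $1\leq l\leq r$. These products lie in
$CH^{r+j}(\cA',r+j)$.
\end{proof}

\end{document}
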